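\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\bN}{\mathbf{N}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Gam}{\mathrm{Gamma}}

\title{Stable graphs: distributions by removal of one vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $\alpha\in(1,2)$, the connected $\alpha$-stable graph with surplus $s$ describes the large components of critical random graphs with i.i.d.\ power-law degrees. Goldschmidt, Haas and S\'enizergues proved a product formula for the law of its kernel and of all its discrete marginals. We give a short proof of this formula, by induction on the graph. Removing the vertex next to the root corresponds to cutting a stable excursion at one jump, and the weight of that vertex appears as a single Gamma integral. The proof uses neither urn schemes, nor ordered graphs, nor the known marginals of the stable tree. The same induction gives the decomposition of the graph into stable trees directly in the continuum. Marchal's algorithm and the line-breaking construction follow.
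\end{abstract}

\section{Introduction and main results}

\subsection{Motivation}

This paper concerns the scaling limit of critical random graphs whose degrees are i.i.d., with $\mathbb P(D=k)\sim ck^{-2-\alpha}$ for a fixed $\alpha\in(1,2)$. Conchon-Kerjan and Goldschmidt \cite{CKG} showed that the rescaled components converge to compact measured metric spaces. Given its mass and its surplus $s\ge0$, each limiting component is a rescaled copy of one space $\cG^s$, the \emph{connected $\alpha$-stable graph with surplus $s$}. This space is built from a biased stable tree by gluing $s$ leaves to branch-points on their ancestral lines. The definition is recalled in Section~\ref{sec:construction}.

Sample leaves $1,2,\dots$ independently from the mass measure. The $n$th \emph{marginal} $\cG^s_n$ is the image in $\cG^s$ of the subtree spanned by the root, the $s$ glued leaves and the leaves $1,\dots,n$. Forgetting its edge-lengths gives a finite multigraph $\sG^s_n$, in which the root is a leaf labelled $0$. The graph $\sG^s_0$ is the \emph{kernel}. To \emph{erase} a leaf is to delete it together with its edge, and to suppress its neighbour if that vertex is left with degree $2$. Erasing leaf $n+1$ turns $\sG^s_{n+1}$ into $\sG^s_n$. For $s\ge2$, erasing the root of the kernel defines $\sG^s_{-1}$.

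The central theorem of Goldschmidt, Haas and S\'enizergues \cite{GHS} gives the law of $\sG^s_n$, and their constructions of $\cG^s$ rest on that computation. The answer is a product over the vertices. Our aim is a proof which produces the factors one at a time.

\subsection{Main results}

Throughout, $s\ge0$ and $n\ge-1$ are integers with $n+s\ge1$. (When $s=n=0$ the marginal has no edge and there is nothing to prove.) We set
\[
\beta=1-\frac1\alpha,\qquad \theta_n=n+s+\frac{s-1}{\alpha}.
\]
The results below are due to \cite{GHS}, whose arXiv numbering we follow. Our contribution is the proof.

\subsubsection{The discrete marginals}

Let $\M_{s,n}$ be the finite set of connected multigraphs $G=(V,E)$, up to isomorphism, which have surplus $|E|-|V|+1=s$, no vertex of degree $2$, and $n+1$ leaves labelled $0,\dots,n$. Write $I(G)$ for the set of internal vertices, $\mathrm{sl}(G)$ for the number of self-loops and $\mathrm{mult}(e)$ for the multiplicity of an edge. Let $\mathrm{Sym}(G)$ be the group of vertex permutations which fix the leaves and preserve the edges with their multiplicities. For $k\ge2$, put
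\[
w_k=(\alpha-1)\frac{\Gamma(k-\alpha)}{\Gamma(2-\alpha)},\qquad\text{so that}\quad w_2=\alpha-1,\quad w_{k+1}=(k-\alpha)w_k .
\]

\begin{theorem}[{\cite[Theorem 1.3]{GHS}}]\label{th:main}
As $G$ ranges over $\M_{s,n}$,
\[
\mathbb P(\sG^s_n=G)\ \propto\ W(G):=\frac{\prod_{v\in I(G)}w_{\deg(v)-1}}{|\mathrm{Sym}(G)|\;2^{\mathrm{sl}(G)}\prod_{e\in\mathrm{supp}(E)}\mathrm{mult}(e)!}.
\]
This includes the kernel ($n=0$) and, for $s\ge2$, the unrooted kernel ($n=-1$).
\end{theorem}

A \emph{site} of $G$ is an edge or an internal vertex; parallel edges are distinct sites. Give an edge the weight $\wt(e)=\alpha-1$ and an internal vertex the weight $\wt(v)=\deg(v)-1-\alpha$. The internal degrees sum to $2|E|-n-1$, and $|E|-|I(G)|=n+s$. Hence
\begin{equation}\label{eq:total}
\sum_{u\text{ site of }G}\wt(u)=\alpha\theta_n\qquad\text{for all }G\in\M_{s,n}.
\end{equation}
Let $G+u$ be the graph obtained by joining a new leaf $n+1$ to $u$ if $u$ is a vertex, and to a new vertex subdividing $u$ if $u$ is an edge. A step of \emph{Marchal's algorithm} \cite{Marchal} moves from $G$ to $G+u$, where $u$ is chosen with probability $\wt(u)/(\alpha\theta_n)$.

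\begin{theorem}[{\cite[Theorem 1.5]{GHS}}]\label{th:marchal}
The sequence $(\sG^s_n)_n$ is a Markov chain whose transitions are the steps of Marchal's algorithm.
\end{theorem}

Both theorems are proved in Section~\ref{sec:marginals}.

\subsubsection{Construction 1: gluing stable trees}

Let $n\ge0$ and $G\in\M_{s,n}$. Independently, take a vector $(M_u)$ indexed by the sites, with Dirichlet law $\mathrm{Dir}((\wt(u)/\alpha)_u)$, and for each $v\in I(G)$ a sequence $(\Delta_{v,j})_{j\ge1}$ with Poisson--Dirichlet law $\mathrm{PD}(1/\alpha,\wt(v)/\alpha)$. Replace each edge $e$ by a stable tree of mass $M_e$, attached by its root and a uniform leaf. At each $v\in I(G)$, graft by their roots stable trees of masses $M_v\Delta_{v,j}$, $j\ge1$. All the trees are independent given their masses. Call the resulting measured metric space $\cG(G)$.

\begin{theorem}[{\cite[Theorem 1.6]{GHS} when $n=0$}]\label{th:gluing}
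For $n\ge0$, the spaces $\cG(\sG^s_n)$ and $\cG^s$ have the same law.
\end{theorem}

Let $\Theta^G\sim\mathrm{Dir}((\wt(u)/(\alpha-1))_u)$, again indexed by the sites. The generalised Mittag-Leffler law $\mathrm{ML}(\beta,\theta)$ is the law on $(0,\infty)$ with $p$th moment $\frac{\Gamma(\theta)\Gamma(\theta/\beta+p)}{\Gamma(\theta/\beta)\Gamma(\theta+\beta p)}$, $p\ge0$.

\begin{prop}[{\cite[Proposition 1.7]{GHS}}]\label{prop:lengths}
Let $n\ge0$. Given $\sG^s_n=G$, the edge-lengths of $\cG^s_n$, multiplied by $\alpha$, are distributed as $(R\,\Theta^G_e)_{e\in E}$, where $R\sim\mathrm{ML}(\beta,\theta_n)$ is independent of $\Theta^G$.
\end{prop}

\subsubsection{Construction 2: line-breaking}

Let $n_0=\max(1-s,0)$. Let $(R_n)_{n\ge n_0}$ be the Markov chain such that $R_n\sim\mathrm{ML}(\beta,\theta_n)$ and
\[
B_n:=\frac{R_n}{R_{n+1}}\sim\mathrm{Beta}\Big(\frac{\theta_n}{\beta}+1,\frac1{\alpha-1}\Big)\quad\text{is independent of }R_{n+1}.
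\]
(This is the chain of \cite{GHS} with its index shifted by $s$.) Independently, sample $G$ with the law of $\sG^s_{n_0}$, and then $\Theta^G$. Let $\cH_{n_0}$ be $G$ with edge-lengths $R_{n_0}\Theta^G_e$. Let $\eta_{n_0}$ be its length measure plus an atom of mass $R_{n_0}\Theta^G_v$ at each internal vertex $v$.

To pass from $(\cH_n,\eta_n)$ to $(\cH_{n+1},\eta_{n+1})$, pick a point with law $\eta_n/R_n$ and an independent variable $\zeta_n\sim\mathrm{Beta}(1,\frac{2-\alpha}{\alpha-1})$. At that point, attach a segment of length $(R_{n+1}-R_n)\zeta_n$, carrying its length measure and ending in leaf $n+1$. Also add there an atom of mass $(R_{n+1}-R_n)(1-\zeta_n)$.

\begin{theorem}[{\cite[Theorem 1.8]{GHS}}]\label{th:LB}
The sequences $(\cH_n)_{n\ge n_0}$ and $(\alpha\cdot\cG^s_n)_{n\ge n_0}$ have the same law. With the uniform measure on its leaves, $\cH_n$ converges almost surely in the Gromov--Hausdorff--Prokhorov sense to a copy of $\alpha\cdot\cG^s$.
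\end{theorem}

Here $\alpha\,\cdot$ multiplies distances by $\alpha$. This factor is not displayed in \cite[Theorem 1.8]{GHS}, but Proposition~\ref{prop:lengths} requires it. The last three statements are proved in Section~\ref{sec:two}.

\subsection{The earlier proof, and other related work}

The only earlier proof of Theorem~\ref{th:main} that we know is the one in \cite{GHS}. It starts from the marginals of the stable tree and from Marchal's algorithm for ordered trees. Almost sure limit theorems for this algorithm, and for several urns embedded in it, give the joint law of the local times in each corner and along each edge of a marginal of the tree. Multigraphs with cyclic orderings are then encoded by depth-first trees and gluing plans. The probability of a plan is computed from Mittag-Leffler, Dirichlet and Poisson--Dirichlet moments, and finally the orderings are counted.

None of these steps is needed here. We weight the It\^o measure by $e^{-\text{duration}}$ instead of fixing the duration, and we count isomorphisms from $G$ instead of computing the probability of $G$. The neighbour $v$ of the root comes from a jump of the excursion, of size $x$ say. A component of $G\setminus v$ which meets $v$ in $k_i$ half-edges contributes $k_i\int_0^xz^{k_i-1}\dd z=x^{k_i}$. So $v$ contributes the integral of $x^{\deg(v)-1}e^{-x}$ against the L\'evy measure, which is $\alpha w_{\deg(v)-1}$.

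Several ingredients are borrowed. The closest precedent is Duquesne and Le Gall's treatment of trees \cite[Sections 3.2--3.3]{DLG}. They work under the It\^o measure, split the marked tree at its first branch-point, and return to unit mass by scaling. The additional observation here is that the same split handles cycles, because a cycle closing at the first vertex is just a labelled leaf of the subtree in which it starts. Cutting the stable tree at a jump was studied by Miermont \cite{Mier}. Removing a vertex and recording how each component was attached to it is a classical recursion for connected graphs; see for example Gessel and Wang \cite{GW}. Weighting multigraphs by inverse symmetry factors is also standard \cite{JKLP}.

In the Brownian case, the corresponding results are due to Addario-Berry, Broutin and Goldschmidt \cite{ABBG}. Blanc-Renaudie \cite{BR} obtains limits of multigraphs with given degrees and surplus by a different method, based on cycle-breaking. In \cite[Remark 1.9]{GHS} the authors raise the possibility of proving their two constructions directly in the continuum. Section~\ref{sec:two} does this. Its final step, the Dirichlet calculation in Section~\ref{sec:LB}, is that of \cite{GH,GHS} and is included for completeness.

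\subsection{Organisation of the paper}

Section~\ref{sec:graphs} collects standard facts about stable excursions and defines $\cG^s$. Section~\ref{sec:marginals} contains the induction and the proofs of Theorems~\ref{th:main} and~\ref{th:marchal}. Section~\ref{sec:two}, which is not needed for those two theorems, derives the two constructions.

\section{The stable graphs}\label{sec:graphs}

\subsection{Background on stable excursions and trees}

\textbf{Excursions.} We refer to \cite[Chapters VII and VIII]{Bertoin} and \cite[Chapter 1]{DLG} for the following. Let $\xi$ be the spectrally positive L\'evy process with $\mathbb E[e^{-\lambda\xi_t}]=e^{t\lambda^\alpha}$. Its L\'evy measure is
$\Pi(\dd x)=\frac{\alpha(\alpha-1)}{\Gamma(2-\alpha)}x^{-1-\alpha}\dd x$ on $(0,\infty)$.
Let $\bN$ be the It\^o measure of its excursions above the running infimum, and let $\sigma$ denote the duration of a path. Let $\mathbf P_x$ be the law of $x+\xi$ stopped on hitting $0$.

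Under $\mathbf P_x$, let $\Xi$ be the set of pairs $(z,X')$, where $X'$ is an excursion above the running infimum and $z$ is the level from which it starts. Then $\Xi$ is a Poisson process of intensity $\mathbf 1_{(0,x)}(z)\,\dd z\,\bN(\dd X')$. The durations of these excursions sum to $\sigma$, and $\mathbf E_x[e^{-\lambda\sigma}]=e^{-x\lambda^{1/\alpha}}$. Equivalently,
\begin{equation}\label{eq:duration}
\bN(\sigma\in\dd m)=\frac{m^{-1-1/\alpha}}{\alpha\Gamma(\beta)}\,\dd m .
\end{equation}
Given $\sigma=m$, an excursion is a normalised excursion with time multiplied by $m$ and space by $m^{1/\alpha}$. The induction will use three values:
\begin{equation}\label{eq:three}
\bN[\sigma e^{-\sigma}]=\frac1\alpha,\qquad \mathbf E_x[e^{-\sigma}]=e^{-x},\qquad \int_0^\infty x^ke^{-x}\,\Pi(\dd x)=\alpha w_k\quad(k\ge2).
\end{equation}

Let $a$ be a jump time of an excursion $X$, and let $\bar a=\inf\{t>a:X(t)=X(a-)\}$. Cut $X$ into the path $X^\uparrow_a=(X(a+t)-X(a-))_{0\le t\le\bar a-a}$ and the path $X^\downarrow_a$ which remains when $[a,\bar a)$ is excised. Let $\Xi_a$ be the set $\Xi$ associated with $X^\uparrow_a$. For fixed $m\ge1$, we write $\sum^{\neq}$ for a sum over the ordered $m$-tuples $(z_i,X_i)_{i\le m}$ of distinct elements of $\Xi_a$, and $\Xi'_a$ for the set of the remaining elements.

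\begin{lem}\label{lem:cut}
For non-negative measurable functions $f,g,h_1,\dots,h_m$,
\begin{multline*}
\bN\Big[e^{-\sigma}\sum_a f(X^\downarrow_a,a)\sum\nolimits^{\neq}g(\Xi'_a)\prod_{i=1}^mh_i(z_i,X_i)\Big]\\
=\bN\Big[e^{-\sigma}\int_0^\sigma f(X,a)\,\dd a\Big]\int\Pi(\dd x)\,\mathbf E_x[e^{-\sigma}g(\Xi)]\prod_{i=1}^m\int_0^x\bN[e^{-\sigma}h_i(z,X)]\,\dd z .
\end{multline*}
\end{lem}

\begin{proof}
Under $\bN$, the path has no jump at time $0$, and after any positive time it evolves as $\xi$ stopped at $0$. The compensation formula therefore replaces the sum over jumps by $\int_0^\sigma\dd a\int\Pi(\dd x)$, with the path before $a$ followed by a path of law $\mathbf P_{X(a)+x}$. There are no negative jumps. So, by the strong Markov property, this second path is a $\mathbf P_x$-path raised by $X(a)$, which gives $X^\uparrow_a$, followed by an independent $\mathbf P_{X(a)}$-path. Attaching the last piece directly to the path before $a$ restores the measure $\bN$ on $\{a<\sigma\}$, by the Markov property at time $a$. Hence the triples $(X^\downarrow_a,a,X^\uparrow_a)$ have intensity
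\begin{equation}\label{eq:intensity}
\bN(\dd X)\,\mathbf 1_{\{0<a<\sigma(X)\}}\,\dd a\int\Pi(\dd x)\,\mathbf P_x(\dd Y).
\end{equation}
The multivariate Mecke formula \cite[Chapter 4]{LP} states that summing over $m$ distinct points of a Poisson process amounts, in expectation, to integrating each of them against the intensity, with an independent copy of the process in place of the remaining points. Apply it to $\Xi$ under $\mathbf P_x$. The durations of the pieces add up to that of $X$, so $e^{-\sigma}$ factorises and the formula follows.
\end{proof}

\textbf{Trees.} Through its height process, an excursion $X$ codes a compact $\mathbb R$-tree $\cT(X)$ \cite{DLG,DLG05}. Write $\pi:[0,\sigma]\to\cT(X)$ for the projection, $\rho=\pi(0)$ for the root and $\mu$ for the image of Lebesgue measure. Under $\bN(\,\cdot\mid\sigma=m)$ this is the \emph{stable tree of mass $m$}, and its distances scale as $m^\beta$. We use three standard properties of the coding, valid for $\bN$-almost every $X$.
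\begin{itemize}
\item[(T1)] The root is a leaf. The measure $\mu$ is diffuse, has full support and is carried by the leaves. The map $a\mapsto\pi(a)$ is a bijection from the jump times onto the branch-points. (See \cite[Section 4]{DLG05} and \cite[Proposition 2]{Mier}.)
\item[(T2)] For each jump time $a$, the tree $\cT(X)$ consists of $\cT(X^\downarrow_a)$ with the trees $\cT(X')$, $(z,X')\in\Xi_a$, grafted by their roots at $\pi(a)$. Each piece is coded by its own times, and the other times in $[a,\bar a]$ project to $\pi(a)$. (This is the additivity of the height process; see \cite[Section 1.2]{DLG} and \cite{Mier}.)
\item[(T3)] For every $t$, we have $X(t)=\sum_{b\le t}\big(\inf_{[b,t]}X-X(b-)\big)^+$, where the sum is over jump times. (See \cite[Corollary 3.4]{CK}.)
\end{itemize}
By \eqref{eq:intensity}, these properties also hold almost everywhere for all the pieces $X^\downarrow_a$ and $X'$ in (T2).

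\subsection{Construction from marked excursions}\label{sec:construction}

Let $D(X)=\{(t,y):0<t<\sigma,\ 0<y<X(t)\}$. For fixed $t$, the intervals $(X(b-),\inf_{[b,t]}X)$ are disjoint, and by (T3) they fill $(0,X(t))$ up to a null set. So for almost every $(t,y)\in D(X)$ there is exactly one jump time $b<t$ with
\begin{equation}\label{eq:target}
X(b-)<y<\inf_{[b,t]}X .
\end{equation}
We call $\pi(b)$ the \emph{target} of $(t,y)$. It is a branch-point strictly between $\rho$ and the leaf $\pi(t)$. By (T2) it equals $\pi(\inf\{t'\ge t:X(t')=y\})$, which is how it is described in \cite{GHS}.

A \emph{marking} of $X$ with finite label set $\Lambda$ is a pair $\omega=((t_\ell)_{\ell\in\Lambda},Q)$, where $t_\ell\in[0,\sigma]$ and $Q$ is a finite subset of $D(X)$. The \emph{marked times} are the $t_\ell$ and the abscissae of the points of $Q$. We integrate over markings with the measure $\dd\omega=\prod_\ell\dd t_\ell\;\dd Q$, where
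\[
\int F(Q)\,\dd Q=\sum_{j\ge0}\frac1{j!}\int_{D(X)^j}F(\{q_1,\dots,q_j\})\,\dd q_1\cdots\dd q_j .
\]
Two properties are immediate from this formula.
\begin{itemize}
\item[(Q1)] Over disjoint regions, $\dd Q$ is the product of the corresponding measures for each region.
\item[(Q2)] For a region $A$ and a finite set $J$, summing over the bijections $J\to Q\cap A$ turns the measure for $A$ into Lebesgue measure on $A^J$.
\end{itemize}

From now on we ignore null sets of markings. By (T1), the marked times project to distinct leaves other than $\rho$. Let $\cS$ be the subtree spanned by these leaves and $\rho$. View it as a finite tree whose vertices are its root, its leaves, its branch-points and the targets of the points of $Q$. For each $(t,y)\in Q$, identify the leaf $\pi(t)$ with its target. This gives a connected multigraph $\sG(X,\omega)$ with surplus $|Q|$ and no vertex of degree $2$. Its leaves are $\rho$ and the $\pi(t_\ell)$, $\ell\in\Lambda$.

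Now let $n\ge0$ and $\Lambda=\{1,\dots,n\}$, and sample $(X,\omega)$ from the probability measure proportional to
\begin{equation}\label{eq:law}
\bN(\dd X\mid\sigma=1)\,\mathbf 1_{\{|Q|=s\}}\,\dd\omega .
\end{equation}
In words, $X$ is a normalised excursion biased by the $s$th power of its area, $Q$ consists of $s$ independent uniform points under $X$, and the $t_\ell$ are independent uniform times. Then $\cG^s$ is the space obtained by making the above identifications in the whole tree $\cT(X)$. The marginal $\cG^s_n$ is the image of $\cS$, and $\sG^s_n=\sG(X,\omega)$. This is the definition used in \cite[Section 2.2]{GHS}.

\begin{lem}\label{lem:scaling}
The measure $e^{-\sigma}\bN(\dd X)\mathbf 1_{\{|Q|=s\}}\dd\omega$ is a constant multiple of the law of a sample from \eqref{eq:law}, rescaled to have an independent $\Gam(\theta_n)$ duration.
\end{lem}

\begin{proof}
Rescaling from duration $1$ to duration $m$ multiplies $\dd\omega$ by $m^{n+s(1+1/\alpha)}$. Multiplying this by $e^{-m}$ and by \eqref{eq:duration} gives a constant times $m^{\theta_n-1}e^{-m}\dd m$.
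\end{proof}

\section{Distribution of the marginals}\label{sec:marginals}

We regard a multigraph as a set of half-edges, grouped into vertices and paired into edges. An \emph{isomorphism} is a bijection of half-edges which preserves vertices, edges and leaf labels. Each automorphism induces an element of $\mathrm{Sym}(G)$. Each element of $\mathrm{Sym}(G)$ arises in this way, uniquely up to permuting parallel edges and reversing loops. So the denominator in Theorem~\ref{th:main} is $|\Aut(G)|$:
\begin{equation}\label{eq:W}
W(G)=\frac1{|\Aut(G)|}\prod_{v\in I(G)}w_{\deg(v)-1}.
\end{equation}

Let $G$ be a connected multigraph with labelled leaves and no vertex of degree $2$. Let $r$ be any one of its leaves, and let $\Lambda$ be the set of the others. For markings with label set $\Lambda$, give the root of $\sG(X,\omega)$ the label $r$, and define
\[
V_{G,r}(X)=\int\#\{\text{isomorphisms }\phi:G\to\sG(X,\omega)\}\,\dd\omega .
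\]

\begin{prop}\label{prop:key}
For every such $G$ and every choice of $r$,
\[
\bN\big[e^{-\sigma}V_{G,r}\big]=Z(G):=\alpha^{-|E(G)|}\prod_{v\in I(G)}\alpha w_{\deg(v)-1}.
\]
\end{prop}

We establish a pathwise recursion for $V_{G,r}$ in Section~\ref{sec:split} and integrate it in Section~\ref{sec:induction}. Section~\ref{sec:leaf} treats the case $n=-1$ and Marchal's algorithm together.

\subsection{Removing the neighbour of the root}\label{sec:split}

Suppose that $G$ is not a single edge, so that the neighbour $v$ of $r$ is internal. Let $k=\deg(v)-1\ge2$. We \emph{split $G$ at $v$} as follows: delete $r$ and its edge, then delete $v$ and give each of its $k$ remaining half-edges a new leaf as an endpoint. The new leaves are labelled by these half-edges.

Let $G_1,\dots,G_m$ be the resulting components. (A loop at $v$ becomes a component with a single edge.) None of them has a vertex of degree $2$. Let $J_i$ be the set of new leaves of $G_i$, and let $k_i=|J_i|\ge1$. Since one edge and one internal vertex have been removed,
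\begin{equation}\label{eq:Z}
k_1+\dots+k_m=k\qquad\text{and}\qquad Z(G)=w_k\prod_{i=1}^mZ(G_i).
\end{equation}

\begin{lem}\label{lem:rec}
For $\bN$-almost every $X$,
\[
V_{G,r}(X)=\sum_a\sum\nolimits^{\neq}\ \prod_{i=1}^m\Big(z_i^{k_i-1}\sum_{r_i\in J_i}V_{G_i,r_i}(X_i)\Big).
\]
\end{lem}

\begin{proof}
Consider a marking $\omega$ and an isomorphism $\phi:G\to\sG(X,\omega)$. The first vertex of $\cS$ after $\rho$ is not a glued leaf, since the target of that leaf would come earlier. This first vertex is therefore $\phi(v)$. It is a branch-point of $\cT(X)$, so $\phi(v)=\pi(a)$ for a unique jump time $a$. All the other vertices of $\cS$, apart from $\rho$, descend from $\pi(a)$. By (T2), each marked time thus falls in the time interval of some $(z,X')\in\Xi_a$.

Let $(t,y)\in Q$, with $t$ in the interval of $(z,X')$, and measure heights from the level $X(a-)$. The infimum of the path over $[a,t]$ is then $z$, and \eqref{eq:target} leaves three cases.
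\begin{itemize}
\item If $y<0$, the target is a strict ancestor of $\pi(a)$. We have just excluded this.
\item If $0<y<z$, the target is $\pi(a)$. The point lies in the \emph{rectangle under $X'$}, which has width $\sigma(X')$ and height $z$.
\item If $y>z$, the point lies in the translate of $D(X')$, and it has the same target for $X'$ as for $X$.
\end{itemize}
Consequently, splitting $\sG(X,\omega)$ at $\pi(a)$ gives one component for each excursion $X'$ which contains a marked time. This component is $\sG(X',\omega')$ for the following marking $\omega'$ of $X'$. Its points are the points of $Q$ in $D(X')$. Its labelled times are the $t_\ell$ which fall in $X'$, together with the abscissae of the points of $Q$ in the rectangle under $X'$. The leaves created by the split are the root of this component and the leaves coming from the rectangle.

It follows that $\phi$ determines, besides $a$:
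\begin{itemize}
\item[(i)] distinct elements $(z_i,X_i)_{i\le m}$ of $\Xi_a$, where $X_i$ carries the image of $G_i$;
\item[(ii)] for each $i$, the leaf $r_i\in J_i$ which is sent to the root of $\cT(X_i)$;
\item[(iii)] for each $i$, a bijection $h\mapsto(t_h,y_h)$ from $J_i\setminus\{r_i\}$ to the points of $Q$ in the rectangle under $X_i$;
\item[(iv)] for each $i$, an isomorphism $\phi_i:G_i\to\sG(X_i,\omega_i)$, where $\omega_i$ is the marking induced on $X_i$, labelled by means of (ii) and (iii).
\end{itemize}

Conversely, choose any jump time $a$ and any data (i) and (ii). For each $i$, choose a marking $\omega_i$ of $X_i$ labelled by the leaves of $G_i$ other than $r_i$, an isomorphism $\phi_i$ as in (iv), and heights $y_h\in(0,z_i)$ for $h\in J_i\setminus\{r_i\}$. Assemble the $\omega_i$ into a marking $\omega$ of $X$, turning each time $t_h$ into the point $(t_h,y_h)$ of $Q$. Since $k\ge2$, either $m\ge2$ and $\pi(a)$ is a branch-point of $\cS$, or $k_1\ge2$ and $\pi(a)$ is a target. So $\pi(a)$ is the vertex next to the root in $\sG(X,\omega)$, and the $\phi_i$ combine into a unique isomorphism $\phi$. The two operations are mutually inverse.

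It remains to integrate, with $a$, (i) and (ii) fixed. Apply (Q1) to the $m$ rectangles and the $m$ regions $D(X_i)$, and apply (Q2) to the bijections in (iii). The measure $\dd\omega$ becomes
\[
\prod_{i=1}^m\Big(\dd\omega_i\prod_{h\in J_i\setminus\{r_i\}}\mathbf 1_{(0,z_i)}(y_h)\,\dd y_h\Big).
\]
For each $i$, the heights contribute $z_i^{k_i-1}$, and the number of choices of $\phi_i$ integrates to $V_{G_i,r_i}(X_i)$.
\end{proof}

\subsection{The distribution of $\sG^s_n$ for $n\ge0$}\label{sec:induction}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
We use induction on the number of edges. If $G$ is a single edge, then $Q$ must be empty and there is one labelled time. So $V_{G,r}=\sigma$, and $\bN[\sigma e^{-\sigma}]=1/\alpha=Z(G)$.

Otherwise, insert Lemma~\ref{lem:rec} into Lemma~\ref{lem:cut}, with $f=g=1$. By the induction hypothesis, each of the $k_i$ choices of $r_i$ contributes the same value $Z(G_i)$. Using \eqref{eq:three} and \eqref{eq:Z}, we get
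\begin{align*}
\bN\big[e^{-\sigma}V_{G,r}\big]
&=\frac1\alpha\int\Pi(\dd x)\,e^{-x}\prod_{i=1}^m\Big(k_iZ(G_i)\int_0^xz^{k_i-1}\dd z\Big)\\
&=\frac1\alpha\int\Pi(\dd x)\,e^{-x}x^k\prod_{i=1}^mZ(G_i)
\ =\ w_k\prod_{i=1}^mZ(G_i)\ =\ Z(G).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main} for $n\ge0$]
Let $G\in\M_{s,n}$ and take $r=0$. The number of isomorphisms $G\to\sG(X,\omega)$ is $|\Aut(G)|$ if the two graphs are isomorphic, which forces $|Q|=s$, and it is $0$ otherwise. Rescaling does not change $\sG(X,\omega)$. So Lemma~\ref{lem:scaling} and Proposition~\ref{prop:key} give
\[
|\Aut(G)|\;\mathbb P(\sG^s_n=G)\ \propto\ Z(G)=\alpha^{-(n+s)}\prod_{v\in I(G)}w_{\deg(v)-1},
\]
where we used $|E|-|I(G)|=n+s$. By \eqref{eq:W}, this is the claim.
\end{proof}

\begin{rem}
Keeping track of the constant in Lemma~\ref{lem:scaling} gives the normalisation. If $\mathcal A$ is the area under the normalised excursion, then for $n\ge0$,
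\[
\sum_{G\in\M_{s,n}}W(G)=\frac{\alpha^{n+s-1}\,\Gamma(\theta_n)}{s!\,\Gamma(\beta)}\;\mathbb E[\mathcal A^s].
\]
For instance, the only graph in $\M_{1,0}$ has $W(G)=(\alpha-1)/2$, so $\mathbb E[\mathcal A]=\frac{\alpha-1}2\Gamma(1-1/\alpha)$. As $\alpha\uparrow2$ this tends to $\sqrt\pi/2$, the mean area under $\sqrt2$ times a standard Brownian excursion.
\end{rem}

\subsection{The unrooted kernel and Marchal's algorithm}\label{sec:leaf}

We now allow $n=-1$ when $s\ge2$. Since $n+s\ge1$, erasing leaf $n+1$ maps $\M_{s,n+1}$ into $\M_{s,n}$.

\begin{lem}\label{lem:leaf}
If erasing leaf $n+1$ from $G'\in\M_{s,n+1}$ gives $G$, then
\[
W(G')=W(G)\sum_{u:\ G+u\,\cong\,G'}\wt(u).
\]
\end{lem}

\begin{proof}
An isomorphism $G+u\to G+u'$ fixes the new leaf, so it restricts to an automorphism of $G$ which sends $u$ to $u'$. Each such automorphism extends in exactly one way. The sites in the sum therefore form a single orbit of $\Aut(G)$, with stabiliser isomorphic to $\Aut(G')$. There are $|\Aut(G)|/|\Aut(G')|$ of them, all of the same weight. Finally, passing from $G$ to $G+u$ multiplies $\prod_vw_{\deg(v)-1}$ by $\wt(u)$, by the recursion for $w_k$. Now use \eqref{eq:W}.
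\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main} for $n=-1$, and of Theorem~\ref{th:marchal}]
Sum the identity of Lemma~\ref{lem:leaf} over all $G'$ which give a fixed $G$. By \eqref{eq:total}, the result is $\alpha\theta_nW(G)$. Hence, if $\sG^s_{n+1}$ has law $cW$ for a constant $c$, then $\sG^s_n$ has law $c\,\alpha\theta_nW$. Taking $n=-1$ completes the proof of Theorem~\ref{th:main}.

The graph $\sG^s_n$ determines all the earlier ones, so the sequence is Markov. For $G$ and $G'$ as in the lemma, its transition probability is
\[
\frac{W(G')}{\alpha\theta_nW(G)}=\sum_{u:\ G+u\,\cong\,G'}\frac{\wt(u)}{\alpha\theta_n}.\qedhere
\]
\end{proof}

\section{The two constructions of $\cG^s$}\label{sec:two}

Throughout this section, $n\ge0$.

\subsection{Independence of the blocks}

We cut $\cT(X)$ into \emph{blocks} indexed by the sites of $\sG(X,\omega)$. An edge is a segment of $\cS$. Its block is this segment together with the components of $\cT(X)\setminus\cS$ attached to its interior, viewed as a measured tree pointed at the two ends of the segment. The block of an internal vertex is the family of the components attached at that vertex, each completed to a rooted measured tree. By (T1), nothing is attached at the root or at the leaves of $\cS$.

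Two laws will appear.
\begin{itemize}
\item Let $\cT^\bullet$ be the pointed tree $(\cT(X),\rho,\pi(t))$ under the probability measure $\alpha e^{-\sigma}\bN(\dd X)\mathbf 1_{\{0<t<\sigma\}}\dd t$. By \eqref{eq:duration}, it is a stable tree of $\Gam(\beta)$ mass, pointed at its root and at a uniform leaf. Exchanging the two points does not change its law, by re-rooting invariance \cite{DLG09}.
\item For $k\ge2$, let $\cF_k$ be the family of trees coded by a Poisson process of intensity $xe^{-\sigma}\bN$, where $x$ is itself random with law $\Gam(k-\alpha)$.
\end{itemize}

\begin{prop}\label{prop:blocks}
Take an independent $\gamma\sim\Gam(\theta_n)$, and multiply the masses in $\cG^s$ by $\gamma$ and the distances by $\gamma^\beta$. Condition on $\sG^s_n=G$, and identify the two graphs by a uniformly chosen isomorphism. Then the blocks are independent. The block of an edge has the law of $\cT^\bullet$, and the block of a vertex $v$ has the law of $\cF_{\deg(v)-1}$.
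\end{prop}

\begin{proof}
Orient the edges of $G$ arbitrarily, so as to order the two points of each edge block. Choose a non-negative test function $f_u$ for each site $u$. In the definition of $V_{G,r}$, count each $\phi$ with the weight $\prod_uf_u(\text{block of }\phi(u))$. We claim that the value in Proposition~\ref{prop:key} becomes
\begin{equation}\label{eq:weighted}
Z(G)\prod_{e\in E}\mathbb E[f_e(\cT^\bullet)]\prod_{v\in I(G)}\mathbb E[f_v(\cF_{\deg(v)-1})],
\end{equation}
which again does not depend on $r$.

For a single edge, this follows from the definition and the symmetry of $\cT^\bullet$. For the inductive step, consider the correspondence in the proof of Lemma~\ref{lem:rec}. By (T2), the block of the root edge $e$ is $\cT(X^\downarrow_a)$, pointed at $\rho$ and $\pi(a)$. The block of $v$ is the family of trees coded by $\Xi'_a$. The other blocks are those of the $(X_i,\omega_i)$, and no block depends on the heights $y_h$. We may therefore repeat the proof of Proposition~\ref{prop:key}, with $f$ and $g$ in Lemma~\ref{lem:cut} given by $f_e$ and $f_v$.

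The factor $1/\alpha$ becomes $\mathbb E[f_e(\cT^\bullet)]/\alpha$. Biasing a Poisson process of intensity $x\bN$ by the exponential of minus its total duration gives a Poisson process of intensity $xe^{-\sigma}\bN$. Also, $x^ke^{-x}\Pi(\dd x)$ is $\alpha w_k$ times the $\Gam(k-\alpha)$ law. So the factor $\alpha w_k$ becomes
\[
\int\Pi(\dd x)\,x^k\,\mathbf E_x[e^{-\sigma}g(\Xi)]=\alpha w_k\,\mathbb E[f_v(\cF_k)].
\]
This proves \eqref{eq:weighted}. Divide by $Z(G)$ and apply Lemma~\ref{lem:scaling}.
\end{proof}

\subsection{Gluing stable trees, and the edge-lengths}

\begin{proof}[Proof of Theorem~\ref{th:gluing}]
We use the following result of Pitman and Yor \cite[Proposition 21]{PY}. Let $\theta>0$ and $x\sim\Gam(\alpha\theta)$. Given $x$, take a Poisson process on $(0,\infty)$ whose intensity is $xe^{-m}$ times \eqref{eq:duration}. Then the sum of its points is $\Gam(\theta)$. The ranked points divided by their sum are independent of the sum and have law $\mathrm{PD}(1/\alpha,\theta)$.

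Apply this with $\theta=\wt(v)/\alpha$. In Proposition~\ref{prop:blocks}, the masses of the blocks are then independent $\Gam(\wt(u)/\alpha)$ variables, and each vertex mass is split according to an independent $\mathrm{PD}(1/\alpha,\wt(v)/\alpha)$ sequence. Given all these masses, the trees are independent stable trees. Gluing the blocks along $G$ and scaling back to total mass $1$ returns $\cG^s$. This scaling divides the independent Gamma variables by their sum, which gives the Dirichlet vector $(M_u)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lengths}]
Comparing moments shows that, with independent factors,
\begin{equation}\label{eq:ML}
\Gam(\theta)^\beta\cdot\mathrm{ML}(\beta,\theta)\overset{\dd}{=}\Gam(\theta/\beta).
\end{equation}
In the stable tree of mass $1$, the distance from the root to a uniform leaf, multiplied by $\alpha$, has law $\mathrm{ML}(\beta,\beta)$ (see \cite[Section 3.3]{DLG} or \cite{GH}). Let $L(e)$ be the edge-lengths of $\cG^s_n$. By Proposition~\ref{prop:blocks} and \eqref{eq:ML} with $\theta=\beta$, the variables $\gamma^\beta\alpha L(e)$ are i.i.d.\ standard exponentials given $G$.

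The same holds for the variables $\gamma^\beta R\,\Theta^G_e$. Indeed, $\gamma^\beta R\sim\Gam(\theta_n/\beta)$, and the parameters of $\Theta^G$ sum to $\theta_n/\beta$ and equal $1$ on the edges. Now take logarithms. The characteristic function of $\log\gamma$ never vanishes, so the independent factor $\gamma^\beta$ may be cancelled.
\end{proof}

\subsection{Line-breaking}\label{sec:LB}

\begin{proof}[Proof of Theorem~\ref{th:LB}]
Let $\Theta_n$ be the vector of the $\eta_n$-masses of the sites of $\cH_n$, divided by $R_n$. The mass of an edge is its length. We show by induction that the shape $G$ of $\cH_n$ has the law of $\sG^s_n$, that $\Theta_n$ has the law of $\Theta^G$ given $G$, and that $(G,\Theta_n)$ is independent of $(R_j)_{j\ge n}$. This holds for $n=n_0$ by definition.

The next site $u$ is a size-biased pick from a Dirichlet vector. It is therefore chosen with probability proportional to $\wt(u)$, and conditioning on the choice raises the parameter of $u$ by $1$. By Theorem~\ref{th:marchal}, the new shape $G+u$ has the right law. If $u$ is an edge, its parameter is now $2$, and the uniform attachment point splits it into two edges of parameter $1$. The parameters now sum to $\theta_n/\beta+1$, which is the first parameter of $B_n$.

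Multiply this vector by $B_n$, and append the coordinates $(1-B_n)\zeta_n$ and $(1-B_n)(1-\zeta_n)$. The result is a Dirichlet vector with two further parameters, $1$ and $\frac{2-\alpha}{\alpha-1}$. The first belongs to the new edge. If $u$ is an edge, the second belongs to the new vertex of degree $3$. If $u$ is a vertex, the second is merged with that of $u$, which has then grown by $\frac1{\alpha-1}$ in total. In both cases $\Theta_{n+1}$ has the law of $\Theta^{G+u}$. By the Markov property, $B_n$ is independent of $(R_j)_{j>n}$, and the induction is complete.

By Proposition~\ref{prop:lengths}, $\cH_n$ and $\alpha\cdot\cG^s_n$ have the same law as leaf-labelled metric graphs. Each determines its predecessors by the removal of leaves, so the two sequences have the same law. Finally, the mass measure of the compact space $\cG^s$ has full support. So, almost surely, the sampled leaves are dense and their empirical measures converge weakly to the mass measure. Hence $\cG^s_n\to\cG^s$ almost surely in the Gromov--Hausdorff--Prokhorov sense, and the convergence of $\cH_n$ follows.
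\end{proof}

\begin{thebibliography}{99}

\bibitem{ABBG} L.~Addario-Berry, N.~Broutin and C.~Goldschmidt, \emph{Critical random graphs: limiting constructions and distributional properties}, Electron. J. Probab. 15 (2010), 741--775.

\bibitem{Bertoin} J.~Bertoin, \emph{L\'evy Processes}, Cambridge University Press, 1996.

\bibitem{BR} A.~Blanc-Renaudie, \emph{Limit of connected multigraph with fixed degree sequence}, arXiv:2112.07725.

\bibitem{CKG} G.~Conchon-Kerjan and C.~Goldschmidt, \emph{The stable graph: the metric space scaling limit of a critical random graph with i.i.d.\ power-law degrees}, Ann. Probab. 51 (2023), 1--69.

\bibitem{CK} N.~Curien and I.~Kortchemski, \emph{Random stable looptrees}, Electron. J. Probab. 19 (2014), no.~108.

\bibitem{DLG} T.~Duquesne and J.-F.~Le Gall, \emph{Random trees, L\'evy processes and spatial branching processes}, Ast\'erisque 281 (2002).

\bibitem{DLG05} T.~Duquesne and J.-F.~Le Gall, \emph{Probabilistic and fractal aspects of L\'evy trees}, Probab. Theory Related Fields 131 (2005), 553--603.

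\bibitem{DLG09} T.~Duquesne and J.-F.~Le Gall, \emph{On the re-rooting invariance property of L\'evy trees}, Electron. Commun. Probab. 14 (2009), 317--326.

\bibitem{GW} I.~Gessel and D.-L.~Wang, \emph{Depth-first search as a combinatorial correspondence}, J. Combin. Theory Ser. A 26 (1979), 308--313.

\bibitem{GH} C.~Goldschmidt and B.~Haas, \emph{A line-breaking construction of the stable trees}, Electron. J. Probab. 20 (2015), no.~16.

\bibitem{GHS} C.~Goldschmidt, B.~Haas and D.~S\'enizergues, \emph{Stable graphs: distributions and line-breaking construction}, Ann. H. Lebesgue 5 (2022), 841--904; arXiv:1811.06940.

\bibitem{JKLP} S.~Janson, D.~E.~Knuth, T.~{\L}uczak and B.~Pittel, \emph{The birth of the giant component}, Random Structures Algorithms 4 (1993), 233--358.

\bibitem{LP} G.~Last and M.~Penrose, \emph{Lectures on the Poisson Process}, Cambridge University Press, 2017.

\bibitem{Marchal} P.~Marchal, \emph{A note on the fragmentation of a stable tree}, in Fifth Colloquium on Mathematics and Computer Science, DMTCS Proc. AI (2008), 489--499.

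\bibitem{Mier} G.~Miermont, \emph{Self-similar fragmentations derived from the stable tree II: splitting at nodes}, Probab. Theory Related Fields 131 (2005), 341--375.

\bibitem{PY} J.~Pitman and M.~Yor, \emph{The two-parameter Poisson--Dirichlet distribution derived from a stable subordinator}, Ann. Probab. 25 (1997), 855--900.

\end{thebibliography}

\end{document}
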